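\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\Lop}{\mathcal L}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\dBM}{d_{\mathrm{BM}}}

\title{The weak maximizing property and duality:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Garc\'ia, Maestre, Pinasco and
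Zalduendo: for each $0<c<1$ there is a real Banach space $E$, at Banach--Mazur distance
$1/c$ from $\ell_2$, such that $(E^*,E^*)$ has the weak maximizing property, whereas
$(E,E)$ has the compact perturbation property but not the weak maximizing property. We
use $\ell_2$ with the norm $\sup_k(x_k^2+c^2\sum_{j>k}x_j^2)^{1/2}$. One identity for
weakly null sequences, read off from this formula, settles the behavior of both pairs.
The dual norm is never computed, and no result on property $(M)$ or the Opial property
is needed. The argument also applies to the spaces of the original construction.
\end{abstract}

\section{Introduction}

Let $T:E\to F$ be a bounded operator between Banach spaces. Unit vectors $x_n\in E$ form
a \emph{maximizing sequence} for $T$ when
\[
       \lim_n\|Tx_n\|=\|T\|.
\]
By a theorem of Pellegrino and Teixeira \cite{PT}, an operator $\ell_p\to\ell_q$
($1<p<\infty$, $1\le q<\infty$) which does not attain its norm has only weakly null
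maximizing sequences. Pairs $(E,F)$ which behave in this way are said, after Aron,
Garc\'ia, Pellegrino and Teixeira \cite{AGPT}, to have the \emph{weak maximizing
property} (WMP).

For such a pair, any compact perturbation which increases the norm of an operator produces
a norm-attaining operator \cite[Proposition~2.4]{AGPT}; the Hilbert space case is due to
Kover \cite{Kover}. This conclusion is known as the \emph{compact perturbation property}
(CPP) \cite{JMRZ}. Aron asked whether the two properties coincide when $E$ and $F$ are
reflexive \cite[Question~4.4]{DJM}. Another question, raised by Garc\'ia-Lirola and
Petitjean \cite[Question~5.12]{GLP}, amounts in the reflexive case to whether the WMP
passes from $(E,F)$ to $(F^*,E^*)$.

Garc\'ia, Maestre, Pinasco and Zalduendo \cite{GMPZ} answered both questions in the
negative. Their theorem provides, for each $0<c<1$, a real reflexive space $E$ with
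$\dBM(E,\ell_2)=1/c$ such that
\[
       (E,E)\text{ has the CPP and fails the WMP},
       \qquad
       (E^*,E^*)\text{ has the WMP}.
\]
Their space $X_c$ is obtained, following Kalton \cite{Kalton}, by iterating a sequence of
norms on the plane. To treat the dual pair, they identify $X_c^*$ as a space of the same
kind, so that it has property $(M)$ by a result of Kalton. They then prove a block
estimate in $X_c$, dualize it, deduce the Opial property for $X_c^*$, and apply a
criterion assembled from three results of Han and Kim \cite{HK}. We know of no other proof
of the full theorem.

Our purpose is to prove the theorem without these steps. We take for $E$ the space $Y_c$
consisting of $\ell_2$ with the norm
\[
       \|x\|=\sup_{k\ge0}\Bigl(x_k^2+c^2\sum_{j>k}x_j^2\Bigr)^{1/2}.
\]
Splitting the supremum in two shows that, for every weakly null sequence $(h_n)$,
\[
       \|x+h_n\|^2=\max\bigl\{\|x\|^2+c^2\|h_n\|_2^2,\ \|h_n\|^2\bigr\}+o(1).
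\]
The second entry of the maximum does not involve $x$, and this makes the WMP fail. The
first entry allows us to control an operator along weakly null sequences in the Hilbert
norm. With this control, a short computation in $Y_c$ itself gives the WMP for the dual
pair. The only outside tools are the Hahn--Banach theorem, weak sequential compactness in
$\ell_2$, and Schauder's theorem on adjoints of compact operators.

Several ingredients come from earlier work. The space $Y_c$ is the instance of Kalton's
construction in which every planar norm is $\max\{|t|,(s^2+c^2t^2)^{1/2}\}$, and the
identity above is an explicit form of its property $(M)$. This planar norm is the limit of
those used in \cite{GMPZ}, and appears there in the computation of the Banach--Mazur
distance, which we follow. We also keep from \cite{GMPZ} the idea of testing a diagonal
operator on the vectors $\sqrt{1-c^2}\,e_0+e_n$; an earlier example of this type is
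\cite[Remark~3.2]{GLP}. The use of an almost norming vector in Lemma~\ref{lem:hilbert} is
adapted from Kalton's argument that property $(M)$ extends from the identity to all
contractions \cite{Kalton}. What we add is the observation that the limit norm already
gives a counterexample, and the direct treatment of the dual pair.

Section~2 contains the definitions and the standard facts on adjoints. The spaces $Y_c$
and the identity are the subject of Section~3. The WMP is disproved for $(Y_c,Y_c)$ in
Section~4 and proved for $(Y_c^*,Y_c^*)$ in Section~5, where the theorem is assembled as
Corollary~\ref{cor:main}. A closing remark, on which nothing else depends, extends the
proof to the original spaces $X_c$.

\section{Preliminaries}

Scalars are real throughout. The bounded operators from $E$ to $F$ form the space
$\Lop(E,F)$, and the compact ones the subspace $\K(E,F)$; we abbreviate $\Lop(E,E)$ to
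$\Lop(E)$. The symbol $\wk$ stands for weak convergence, and $o(1)$ for a real sequence
tending to zero as $n\to\infty$. The Banach--Mazur distance $\dBM(E,F)$ is the infimum of
$\|U\|\,\|U^{-1}\|$ over all isomorphisms $U:E\to F$.

\begin{definition}
The pair $(E,F)$ has the \emph{WMP} if, whenever $T\in\Lop(E,F)$ does not attain its norm,
all maximizing sequences for $T$ are weakly null. It has the \emph{CPP} if $T+K$ attains
its norm whenever $T\in\Lop(E,F)$, $K\in\K(E,F)$ and $\|T+K\|>\|T\|$.
\end{definition}

The following facts are known; see \cite[Proposition~2.3]{GMPZ} and
\cite[Proposition~2.4]{AGPT}.

\begin{proposition}\label{prop:standard}
Suppose that $E$ and $F$ are reflexive.
\begin{enumerate}
\item[\textup{(a)}] The map $T\mapsto T^*$ is a linear isometry of $\Lop(E,F)$ onto
$\Lop(F^*,E^*)$ which preserves compactness and norm attainment in both directions. In
particular, the CPP for $(E,F)$ is equivalent to the CPP for $(F^*,E^*)$.
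\item[\textup{(b)}] If $(E,F)$ has the WMP, then it has the CPP.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $T$ attains its norm at $x$, then $T^*$ attains its norm at a norming functional
for $Tx$. If $T$ is compact, so is $T^*$ by Schauder's theorem. By reflexivity, taking
adjoints once more inverts the map, which gives surjectivity and the converses.

(b) Suppose that $K$ is compact and $T+K$ does not attain its norm. A maximizing sequence
$(x_n)$ for $T+K$ is then weakly null, so $\|Kx_n\|\to0$ and
$\|T+K\|=\lim_n\|Tx_n\|\le\|T\|$.
\end{proof}

\section{The family \texorpdfstring{$Y_c$}{Yc} and its basic identity}

Let $(e_j)_{j\ge0}$ be the unit vector basis of $\ell_2$, let $\|\cdot\|_2$ be the usual
norm, and put $P_mx=\sum_{j\le m}x_je_j$. Fix $0<c<1$ and define
\begin{equation}\label{eq:norm}
       \|x\|:=\sup_{k\ge0}\Bigl(x_k^2+c^2\sum_{j>k}x_j^2\Bigr)^{1/2}
       \qquad(x\in\ell_2).
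\end{equation}
This is a supremum of seminorms, each dominated by $\|\cdot\|_2$ and nondecreasing in every
$|x_j|$. The one with $k=0$ dominates $c\|\cdot\|_2$, and the one with $k=j$ equals $1$ at
$e_j$. Hence
\begin{equation}\label{eq:basic}
       c\|x\|_2\le\|x\|\le\|x\|_2,
       \qquad \|e_j\|=1,
       \qquad \|x-P_mx\|\le\|x\|.
\end{equation}
Thus $Y_c:=(\ell_2,\|\cdot\|)$ is isomorphic to $\ell_2$. In particular it is reflexive,
$e_n\wk0$, and $P_mx\to x$ for every $x$.

\begin{proposition}\label{prop:identity}
If $x\in Y_c$ and $h_n\wk0$, then
\begin{equation}\label{eq:identity}
       \|x+h_n\|^2=\max\bigl\{\|x\|^2+c^2\|h_n\|_2^2,\ \|h_n\|^2\bigr\}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
If $P_mu=u$ and $P_mh=0$, then
\begin{equation}\label{eq:block}
       \|u+h\|^2=\max\bigl\{\|u\|^2+c^2\|h\|_2^2,\ \|h\|^2\bigr\}.
\end{equation}
Indeed, the indices $k\le m$ in \eqref{eq:norm} give the first entry, and the indices
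$k>m$ give the second. Take $u=P_mx$ and $h=h_n-P_mh_n$. Since $P_mh_n\to0$ in norm for
fixed $m$, we obtain \eqref{eq:identity} with $P_mx$ in place of $x$. As $(h_n)$ is
bounded, replacing $P_mx$ by $x$ changes the left-hand side and the maximum by at most
$C\|x-P_mx\|$, with $C$ independent of $m$ and $n$. Now let $m\to\infty$.
\end{proof}

The distance to Hilbert space is found by averaging over signs, as in
\cite[Remark~3.2]{GMPZ}.

\begin{lemma}\label{lem:distance}
We have $\dBM(Y_c,\ell_2)=\dBM(Y_c^*,\ell_2)=1/c$.
\end{lemma}

\begin{proof}
The two distances agree, by taking adjoints, and are at most $1/c$ by \eqref{eq:basic}.
Suppose that a linear map $U:Y_c\to\ell_2$ satisfies $\|x\|\le\|Ux\|_2\le A\|x\|$ for all
$x$. By \eqref{eq:norm}, $\|\sum_{j=1}^k\pm e_j\|^2=1+(k-1)c^2$ for every choice of signs.
The parallelogram law therefore gives
\[
       k\le\sum_{j=1}^k\|Ue_j\|_2^2
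       =\operatorname*{Ave}_{\pm}\Bigl\|U\sum_{j=1}^k\pm e_j\Bigr\|_2^2
       \le A^2\bigl(1+(k-1)c^2\bigr).
\]
Since $k$ is arbitrary, $A\ge1/c$.
\end{proof}

\section{Failure of the weak maximizing property in \texorpdfstring{$Y_c$}{Yc}}

We write the diagonal operator as an average of tail projections, so that the triangle
inequality is enough to exclude norm attainment.

\begin{theorem}\label{thm:failure}
The WMP fails for $(Y_c,Y_c)$.
\end{theorem}

\begin{proof}
Let
\[
       D:=\sum_{m\ge0}2^{-m-1}(I-P_m),
       \qquad\text{so that}\qquad
       De_n=(1-2^{-n})e_n\quad(n\ge0).
\]
The numbers $\|x-P_mx\|$ are at most $\|x\|$ and tend to zero, so $\|Dx\|<\|x\|$ for every
$x\ne0$. Since $\|De_n\|\to1$, the norm of $D$ is $1$ and is not attained.

Put $v_n=\sqrt{1-c^2}\,e_0+e_n$. Then $\|v_n\|\to1$ by \eqref{eq:identity}, and
$\|Dv_n\|=1-2^{-n}\to1$. Hence $(v_n/\|v_n\|)$ is maximizing for $D$, and its weak limit
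$\sqrt{1-c^2}\,e_0$ is not zero.
\end{proof}

\section{The weak maximizing property for the dual spaces}

The first step is to see that, along weakly null sequences, a norm-one operator on $Y_c$ is
asymptotically contractive for the Hilbert norm as well.

\begin{lemma}\label{lem:hilbert}
If $T\in\Lop(Y_c)$, $\|T\|=1$ and $h_n\wk0$, then
\[
       \limsup_n\bigl(\|Th_n\|_2^2-\|h_n\|_2^2\bigr)\le0.
\]
\end{lemma}

\begin{proof}
Fix $R>\sup_n\|h_n\|$ and let $\|z\|=R$. For $z+h_n$, the maximum in \eqref{eq:identity}
is its first entry. Since also $Th_n\wk0$, two applications of \eqref{eq:identity} give
\begin{align*}
       \|Tz\|^2+c^2\|Th_n\|_2^2
       &\le\|Tz+Th_n\|^2+o(1)\\
       &\le\|z+h_n\|^2+o(1)
       =R^2+c^2\|h_n\|_2^2+o(1).
\end{align*}
The upper limit in the statement is thus at most $c^{-2}(R^2-\|Tz\|^2)$. The infimum of
this quantity over $\|z\|=R$ is zero, because $\|T\|=1$.
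\end{proof}

\begin{theorem}\label{thm:dual}
The WMP holds for $(Y_c^*,Y_c^*)$.
\end{theorem}

\begin{proof}
Consider an operator on $Y_c^*$ which does not attain its norm. By
Proposition~\ref{prop:standard}(a) it has the form $T^*$, where $T\in\Lop(Y_c)$ does not
attain its norm, and we may assume $\|T\|=1$. Let $(f_n)$ be maximizing for $T^*$. By
reflexivity, it is enough to show that every weakly convergent subsequence has limit zero.
So assume that $f_n\wk f$.

Choose unit vectors $x_n\in Y_c$ with $f_n(Tx_n)\to1$. After passing to a subsequence,
$x_n=x+h_n$ with $h_n\wk0$. By \eqref{eq:identity},
\[
       c^2\|h_n\|_2^2\le1-\|x\|^2+o(1),
       \qquad
       \|h_n\|^2\le1+o(1).
\]
Both inequalities remain true with $Th_n$ in place of $h_n$, the first by
Lemma~\ref{lem:hilbert} and the second because $\|T\|=1$. Using \eqref{eq:identity} once
more, we get for every $y\in Y_c$
\begin{align*}
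       (1+f(y))^2
       =\lim_n\bigl(f_n(y+Tx_n)\bigr)^2
       &\le\limsup_n\|(y+Tx)+Th_n\|^2\\
       &\le1+\max\bigl\{\|y+Tx\|^2-\|x\|^2,\ 0\bigr\}.
\end{align*}
If $x=0$, the last maximum is $\|y\|^2$. If $x\ne0$, then $\|Tx\|<\|x\|$, and the maximum
vanishes as soon as $\|y\|\le\|x\|-\|Tx\|$. In either case
\[
       2f(y)\le\|y\|^2
       \qquad\text{for all $y$ in a neighborhood of $0$}.
\]
Replacing $y$ by $\pm ty$, dividing by $t$ and letting $t\downarrow0$, we conclude that
$f=0$.
\end{proof}

We have now obtained all parts of the theorem of \cite{GMPZ}.

\begin{corollary}\label{cor:main}
Let $0<c<1$. The real reflexive space $Y_c$ satisfies
\[
       \dBM(Y_c,\ell_2)=\dBM(Y_c^*,\ell_2)=\frac1c.
\]
The pair $(Y_c^*,Y_c^*)$ has the WMP, while $(Y_c,Y_c)$ has the CPP and fails the WMP.
Consequently, even for spaces arbitrarily close to $\ell_2$, the WMP neither follows from
the CPP nor passes to the dual pair.
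\end{corollary}

\begin{proof}
Lemma~\ref{lem:distance} and Theorems~\ref{thm:failure} and~\ref{thm:dual} give the
distances and the two assertions on the WMP. By Proposition~\ref{prop:standard}(b),
$(Y_c^*,Y_c^*)$ has the CPP, and by part (a) so does $(Y_c,Y_c)$. For the last sentence,
recall that $Y_c^{**}=Y_c$ isometrically and let $c\uparrow1$.
\end{proof}

\begin{remark}\label{rem:original}
Corollary~\ref{cor:main} can be proved in the same way for the spaces $X_c$ of
\cite{GMPZ}. The proofs in Sections~4 and~5 use only \eqref{eq:basic} and
\eqref{eq:identity}, so it suffices to check these two formulas and the distance.

By definition, $X_c$ is the completion of $c_{00}$ under the norm
$\|x\|_{X_c}=\lim_jr_j$, where $r_0=|x_0|$, $r_j=N_j(r_{j-1},x_j)$ for $j\ge1$, and
\[
       N_j(s,t)^2=\bigl[(1-c^{2j})t^{2j}+(s^2+c^2t^2)^j\bigr]^{1/j}.
\]
Each $N_j$ is nondecreasing in $|s|$ and $|t|$, and $N_j(1,0)=N_j(0,1)=1$. Moreover
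$s^2+c^2t^2\le N_j(s,t)^2\le s^2+t^2$, where the upper bound is seen by comparing the
binomial expansions of the $j$-th powers. Iteration gives \eqref{eq:basic} for $X_c$.

The same recursion produces the norm $\|\cdot\|$ of $Y_c$ when every $N_j$ is replaced by
the norm $N$ with $N(s,t)^2=\max\{s^2+c^2t^2,t^2\}$. From $(1-c^{2j})^{1/j}\ge1-c^{2j}$,
and from $a^j+b^j\le(a+b/j)^j$ for $a\ge b\ge0$, we get
\[
       -c^{2j}t^2\le N_j(s,t)^2-N(s,t)^2\le t^2/j.
\]
Let $P_mu=u$ and $P_mh=0$, and run both recursions along the coordinates of $h$, starting
from the value $\|u\|_{X_c}$ at step $m$. Since $|N(s,t)^2-N(s',t)^2|\le|s^2-s'^2|$, the
errors of the individual steps at most add up. Thus, first for finitely supported $h$ and
then by continuity,
\begin{equation}\label{eq:compare}
       \Bigl|\,\|u+h\|_{X_c}^2
       -\max\bigl\{\|u\|_{X_c}^2+c^2\|h\|_2^2,\ \|h\|^2\bigr\}\Bigr|
       \le\sum_{j>m}\Bigl(c^{2j}+\frac1j\Bigr)h_j^2.
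\end{equation}
The case $u=0$ bounds $\bigl|\|h\|_{X_c}^2-\|h\|^2\bigr|$ by the same sum. This sum tends
to zero when $h$ runs through a weakly null sequence, because its weights tend to zero. So
\eqref{eq:block} holds in $X_c$ up to $o(1)$ along such sequences, which is all that the
proof of \eqref{eq:identity} requires. Finally, \eqref{eq:compare} shows that
$\|\sum_{j=1}^k\pm e_{m+j}\|_{X_c}^2\to1+(k-1)c^2$ as $m\to\infty$. Using these vectors in
the proof of Lemma~\ref{lem:distance} gives $\dBM(X_c,\ell_2)=\dBM(X_c^*,\ell_2)=1/c$.
\end{remark}

\end{document}
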